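\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vphi}{\varphi}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bQ}{\mathbf{Q}}

\begin{document}

\title{A product formula for degenerate Gelfand-Graev multiplicities of the finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degenerate Gelfand-Graev characters of the finite unitary groups were decomposed by Thiem and Vinroot, who showed that the multiplicities count battery tableaux. We give a short proof of their theorem. A count of colorings shows that the inner product with a Deligne-Lusztig character is a coefficient of a power sum. The multiplicity of an irreducible character is therefore a coefficient of a product of Schur polynomials, whose terms are the battery tableaux. The leading coefficients of this product give the multiplicity one theorem of Thiem and Vinroot, in a slightly stronger form.
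\end{abstract}

\section{Introduction}

A degenerate Gelfand-Graev character of a finite group of Lie type is induced from a linear character of a maximal unipotent subgroup. For $\GL(n,\FF_q)$, Zelevinsky \cite{zel} decomposed these characters by counting tableaux. In general type, Kotlar \cite{kot} described which irreducible characters occur in them, and for ${\rm U}(n,\FF_{q^2})$, Ohmori \cite{ohm} found a family that occurs with multiplicity one. The complete decomposition in the unitary case is the main theorem of Thiem and Vinroot \cite[Theorem 4.3]{TV}. The purpose of this paper is to prove that theorem more simply.

The proof in \cite{TV} expands each degenerate Gelfand-Graev character $\Gamma_{(k,\nu)}$ in a ring of symmetric functions. It uses the characteristic maps of both the general linear and the unitary groups, the second of which rests on Ennola duality for Green functions (see \cite{TV05}). It factors $\Gamma_{(k,\nu)}$ by Deligne-Lusztig induction from a product of unitary groups, computes each factor by transferring multipartitions from $\GL(r,\FF_{q^2})$ to ${\rm U}(2r,\FF_{q^2})$, and multiplies the factors using Pieri's rule. We instead fix the irreducible character and let $(k,\nu)$ vary, and none of these steps is then needed.

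Section 2 recalls three results of Deligne and Lusztig and the labeling of the irreducible characters, all of which also underlie \cite{TV}. Section 3 contains the whole proof. Let $X=(t_0,-t_1,t_1,\ldots,-t_\ell,t_\ell)$, and let $X^d$ be the list of $d$th powers of its entries.

\vspace{.15cm}

\noindent\textbf{I.} (Theorem \ref{Product}) Up to sign, $\langle\Gamma_{(k,\nu)},\chi^{\blam}\rangle$ is the coefficient of $t_0^kt_1^{2\nu_1}\cdots t_\ell^{2\nu_\ell}$ in
$$\prod_{\vphi\in\Theta}s_{\blam^{(\vphi)}}(X^{|\vphi|}).$$

\noindent Writing each Schur polynomial as a sum over tableaux gives the main theorem.

\vspace{.15cm}

\noindent\textbf{II.} (Theorem \ref{Decomposition}) For all $n$, $q$ and $(k,\nu)$, the multiplicity of $\chi^{\blam}$ in $\Gamma_{(k,\nu)}$ is the number $|\cB^{\blam}_{(k,\nu)}|$ of battery tableaux.

\vspace{.15cm}

\noindent Section 4 is an application, and is not needed for \textbf{II}.

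\vspace{.15cm}

\noindent\textbf{III.} (Theorem \ref{Leading}) The leading coefficients of the product in \textbf{I} give a common generalization of the multiplicity results \cite[Theorems 5.1 and 5.2]{TV}.

\vspace{.15cm}

The ingredients are classical. Our first step, which reduces an inner product to a count in the Weyl group, is a standard use of \cite{DL}. The connection between $s_\lambda(X)$ and dominoes goes back to Littlewood \cite{Li}; for its tableau form see \cite{CL,SW}. We prove what we need in Lemma \ref{Tableaux}, by the cancellation used in \cite[Lemma 4.2]{TV}, which separates forced and free entries in the manner of Bender and Knuth \cite{BK}. Our contribution is to recognize the Weyl group count as a coefficient of the power sum $p_\rho(X)$. This turns the formula defining $\chi^{\blam}$ into Frobenius' formula for Schur polynomials.

\section{Preliminaries}

\subsection{Partitions and symmetric functions}

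For a partition $\lambda$, let $n(\lambda)=\sum_i(i-1)\lambda_i$. For a list $Y=(y_1,\ldots,y_N)$, let $Y^d=(y_1^d,\ldots,y_N^d)$, $p_r(Y)=\sum_i y_i^r$, and $p_\rho=p_{\rho_1}p_{\rho_2}\cdots$. We use two expressions for the Schur polynomial \cite[I.7 and I.5]{Mac}:
\begin{align}
s_\lambda(Y)&=\sum_{|\rho|=|\lambda|}\frac{\omega^\lambda(\rho)}{z_\rho}\,p_\rho(Y),\label{Frobenius}\\
s_\lambda(Y)&=\sum_Q\ \prod_{\Box\in\lambda}y_{Q(\Box)}.\label{Fillings}
\end{align}
In (\ref{Frobenius}), $\omega^\lambda$ is the irreducible character of $S_{|\lambda|}$ labeled by $\lambda$, and $z_\rho$ is the centralizer order for cycle type $\rho$. In (\ref{Fillings}), $Q$ runs over the \emph{column strict} fillings of $\lambda$ by $1,\ldots,N$, those that increase weakly along rows and strictly down columns.

\subsection{The finite unitary groups}\label{Groups}

Identify $S_n$ with the permutation matrices, and let $w_0(a)=n+1-a$. The unitary group $U_n={\rm U}(n,\FF_{q^2})$ consists of the fixed points in $\GL(n,\bar\FF_q)$ of
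$$F((g_{ij}))=w_0\,(g_{ji}^q)^{-1}\,w_0.$$
For $\sigma\in S_n$, twisting the diagonal torus by $\sigma w_0$ gives an $F$-stable maximal torus, whose fixed points we identify with
$$T_\sigma=\{h\text{ diagonal}\mid \sigma h^{-q}\sigma^{-1}=h\}.$$
This group has one factor $T_{(r)}=\{a\in\bar\FF_q^\times\mid a^{(-q)^r}=a\}$ for each $r$-cycle of $\sigma$. Since $F(x)=w_0xw_0$ for $x\in S_n$, the $F$-conjugation of $\sigma w_0$ is the ordinary conjugation of $\sigma$. We let $S_n$ act by conjugation on the pairs $(\sigma,\theta)$ with $\theta\in\Hom(T_\sigma,\CC^\times)$.

Let $L\subseteq U_n$ be the fixed points of an $F$-stable block diagonal Levi subgroup of $\GL(n,\bar\FF_q)$, with Weyl group $W_L\subseteq S_n$. Such a Levi subgroup has connected center. The Deligne-Lusztig characters of $L$ are indexed by the $W_L$-orbits of pairs $(\sigma,\theta)$ with $\sigma\in W_Lw_0$. We write $R^L_\sigma(\theta)$ for the Deligne-Lusztig character \emph{multiplied by the sign that makes its degree positive}, and we omit $L$ when $L=U_n$. The following statements are Theorem 6.8, Proposition 8.2 and Theorem 10.7 of \cite{DL}.
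\begin{enumerate}
\item[(D1)] $\langle R^L_\sigma(\theta),R^L_\tau(\eta)\rangle$ is the number of $x\in W_L$ that carry $(\sigma,\theta)$ to $(\tau,\eta)$.
\item[(D2)] Harish-Chandra induction from $L$ to $U_n$ sends $R^L_\tau(\eta)$ to $R_\tau(\eta)$.
\item[(D3)] The ordinary Gelfand-Graev character of $L$ is
$$\Gamma_L=\frac{1}{|W_L|}\sum_{\tau\in W_Lw_0}\ \sum_{\eta\in\Hom(T_\tau,\CC^\times)}R^L_\tau(\eta).$$
\end{enumerate}
The last formula is usually written with one term $R/\langle R,R\rangle$ for each orbit. The two forms agree by (D1).

\subsection{Multipartitions}

Let $\Theta$ be the set of $F$-orbits on $\varinjlim\Hom(T_{(r)},\CC^\times)$, where the limit is taken along the norm maps. Let $\cP_n^\Theta$ be the set of families of partitions $\blam=(\blam^{(\vphi)})_{\vphi\in\Theta}$ with $\sum_\vphi|\vphi||\blam^{(\vphi)}|=n$.

For $\brho\in\cP_n^\Theta$, put $R_{\brho}=R_\sigma(\theta)$, where $\sigma$ has a cycle of length $|\vphi|r$ for each part $r$ of each $\brho^{(\vphi)}$, and the component of $\theta$ on that cycle lies in $\vphi$. By Lusztig and Srinivasan \cite{LS}, the irreducible characters of $U_n$ are
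\begin{equation}\label{Irreducibles}
\chi^{\blam}=\pm\sum_{\brho}\biggl(\prod_{\vphi\in\Theta}\frac{\omega^{\blam^{(\vphi)}}(\brho^{(\vphi)})}{z_{\brho^{(\vphi)}}}\biggr)R_{\brho},\qquad \blam\in\cP_n^\Theta,
\end{equation}
where the sum is over all $\brho$ with $|\brho^{(\vphi)}|=|\blam^{(\vphi)}|$ for every $\vphi$. We will not need to know the sign.

\vspace{.25cm}

\noindent\textbf{Remark.} This is the labeling of \cite[Theorem 2.1]{TV}, because our $R_{\brho}$ is $(-1)^{\lfloor n/2\rfloor+n-\ell(\brho)}$ times the one used there, where $\ell(\brho)$ is the total number of parts. In particular, the Steinberg character is labeled by a single row.

\section{Degenerate Gelfand-Graev characters}

\subsection{The product formula}

Fix nonnegative integers $k$ and $\nu=(\nu_1,\ldots,\nu_\ell)$ with $k+2(\nu_1+\cdots+\nu_\ell)=n$. Let $B_n^<$ be the group of upper unitriangular matrices in $U_n$, and let $\psi$ be an additive character of $\FF_{q^2}$ that is nontrivial on $\{a\mid a+a^q=0\}$. The \emph{degenerate Gelfand-Graev character} of type $(k,\nu)$ is
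$$\Gamma_{(k,\nu)}=\Ind_{B_n^<}^{U_n}(\psi_{(k,\nu)}),\qquad\text{where}\qquad \psi_{(k,\nu)}(u)=\psi\Bigl(\sum_i u_{i,i+1}\Bigr),$$
and the sum is over those $1\leq i\leq n/2$ that are not of the form $\nu_1+\cdots+\nu_j$. Let
$$X=(t_0,-t_1,t_1,\ldots,-t_\ell,t_\ell)\qquad\text{and}\qquad t^{(k,\nu)}=t_0^kt_1^{2\nu_1}\cdots t_\ell^{2\nu_\ell},$$
and write $[t^{(k,\nu)}]$ for the operation of taking the coefficient of this monomial.

\begin{lemma}\label{PowerSum}
If $\sigma\in S_n$ has cycle type $\rho$, then for every $\theta\in\Hom(T_\sigma,\CC^\times)$,
$$\langle\Gamma_{(k,\nu)},R_\sigma(\theta)\rangle=[t^{(k,\nu)}]\,p_\rho(X).$$
\end{lemma}

\begin{proof}
Let $P=L\ltimes V$ be the block upper triangular subgroup of $U_n$ with block sizes $\nu_1,\ldots,\nu_\ell,k,\nu_\ell,\ldots,\nu_1$. Then $B_n^<=(B_n^<\cap L)\ltimes V$, and $\psi_{(k,\nu)}$ is nondegenerate on $B_n^<\cap L$ and trivial on $V$. Inducing through $P$, we see that $\Gamma_{(k,\nu)}$ is the Harish-Chandra induction of $\Gamma_L$. By (D3) and (D2), followed by (D1) for $U_n$,
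\begin{equation}\label{Count}
\begin{split}
\langle\Gamma_{(k,\nu)},R_\sigma(\theta)\rangle
&=\frac{1}{|W_L|}\sum_{\tau\in W_Lw_0}\sum_\eta\,\langle R_\tau(\eta),R_\sigma(\theta)\rangle\\
&=\frac{|\{x\in S_n\mid x\sigma x^{-1}\in W_Lw_0\}|}{|W_L|}.
\end{split}
\end{equation}

Call a function $\{1,\ldots,n\}\to\{-\ell,\ldots,\ell\}$ a \emph{coloring}, and let $c$ be the coloring with values $1,\ldots,\ell,0,-\ell,\ldots,-1$ on the successive blocks. Its stabilizer is $W_L$, and $c\circ w_0=-c$, so $W_Lw_0=\{\tau\mid c\circ\tau=-c\}$. Setting $f=c\circ x$, we find that (\ref{Count}) is the number of rearrangements $f$ of $c$ such that
\begin{equation}\label{Alternating}
f\circ\sigma=-f.
\end{equation}

Any coloring that satisfies (\ref{Alternating}) uses $i$ and $-i$ equally often. It is therefore a rearrangement of $c$ exactly when its monomial $\prod_a t_{|f(a)|}$ equals $t^{(k,\nu)}$. Such colorings may be chosen one cycle at a time. On an $r$-cycle, either $f$ is zero, or $r$ is even and $f$ alternates between some $i\geq1$ and $-i$, in one of two ways. The cycle thus contributes the factor
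$$t_0^r+\bigl(1+(-1)^r\bigr)(t_1^r+\cdots+t_\ell^r)=p_r(X),$$
and the monomials of all solutions of (\ref{Alternating}) add up to $p_\rho(X)$.
\end{proof}

\begin{theorem}\label{Product}
For $\blam\in\cP_n^\Theta$,
$$\langle\Gamma_{(k,\nu)},\chi^{\blam}\rangle=\pm[t^{(k,\nu)}]\prod_{\vphi\in\Theta}s_{\blam^{(\vphi)}}(X^{|\vphi|}).$$
\end{theorem}

\begin{proof}
Since $p_{dr}(X)=p_r(X^d)$, Lemma \ref{PowerSum} gives
$$\langle\Gamma_{(k,\nu)},R_{\brho}\rangle=[t^{(k,\nu)}]\prod_{\vphi\in\Theta}p_{\brho^{(\vphi)}}(X^{|\vphi|}).$$
Substitute this into (\ref{Irreducibles}), and sum over each $\brho^{(\vphi)}$ using (\ref{Frobenius}).
\end{proof}

\subsection{Battery tableaux}

We recall the tableaux of \cite[Section 4.3]{TV}. Let $\lambda$ be a partition.

A \emph{symplectic tableau} $Q$ on $\lambda$ is a column strict filling by the letters $0<\bar1<1<\cdots<\bar\ell<\ell$. For $i\geq1$, let $m_i(Q)$ be the number of entries equal to $\bar{i}$ or $i$.

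A \emph{domino tableau} $Q$ on $\lambda$ has zeros in an initial segment of the first row, possibly empty, and the other boxes are tiled by dominoes with labels in $\{1,\ldots,\ell\}$. The labels increase weakly along rows, and strictly from one domino to the next down columns. For $i\geq1$, let $m_i(Q)$ be the number of dominoes labeled $i$. For both kinds of tableau, $m_0(Q)$ is the number of zeros.

A \emph{battery tableau} $\bQ$ on $\blam\in\cP_n^\Theta$ consists of a tableau $\bQ^{(\vphi)}$ on each $\blam^{(\vphi)}$, which is domino for $|\vphi|$ odd and symplectic for $|\vphi|$ even. It belongs to $\cB^{\blam}_{(k,\nu)}$ if $k=\sum_\vphi|\vphi|\,m_0(\bQ^{(\vphi)})$ and
$$\nu_i=\sum_{|\vphi|\text{ odd}}|\vphi|\,m_i(\bQ^{(\vphi)})+\sum_{|\vphi|\text{ even}}\frac{|\vphi|}{2}\,m_i(\bQ^{(\vphi)})\qquad\text{for $1\leq i\leq\ell$.}$$
Let $t^Q$ be the monomial with one factor $t_i$ for each \emph{box} of $Q$ labeled $i$ or $\bar{i}$. A domino has two boxes, so
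\begin{equation}\label{Weight}
\bQ\in\cB^{\blam}_{(k,\nu)}\qquad\text{if and only if}\qquad\prod_{\vphi\in\Theta}\bigl(t^{\bQ^{(\vphi)}}\bigr)^{|\vphi|}=t^{(k,\nu)}.
\end{equation}

\begin{lemma}\label{Tableaux}
For $d\geq1$,
$$s_\lambda(X^d)=(-1)^{d\,n(\lambda)}\sum_Q(t^Q)^d,$$
where $Q$ runs over the symplectic tableaux on $\lambda$ if $d$ is even, and over the domino tableaux on $\lambda$ if $d$ is odd.
\end{lemma}

\begin{proof}
By (\ref{Fillings}), $s_\lambda(X^d)$ is the sum of $(t^Q)^d$ over all symplectic tableaux, with a factor $(-1)^d$ for each barred entry. This proves the even case, so let $d$ be odd.

Erasing the bars of a symplectic tableau, or the tiling of a domino tableau, leaves a \emph{pattern}. By this we mean a filling by $0,\ldots,\ell$ with weakly increasing rows and columns, in which a column contains $0$ at most once and any other label at most twice. Fix a pattern, and let $v$ be its number of vertical pairs of equal labels. Among the $i$'s in a given row ($i\geq1$), those with an $i$ below come first and those with an $i$ above come last. Call the $i$'s between them a \emph{run}.

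To restore the bars, we must bar the top and not the bottom of each vertical pair, and we may independently bar any initial segment of each run. A run of length $r$ contributes the factor $\sum_{j=0}^r(-1)^j$. The signed count for the pattern is therefore $(-1)^v$ if all runs have even length, and $0$ otherwise.

To restore the tiling, we must make each vertical pair a domino and cut each run into horizontal dominoes. There is one way to do this if all runs have even length, and none otherwise. In the first case $v\equiv n(\lambda)\pmod2$. Indeed, a box in row $a$ adds $a-1$ to $n(\lambda)$, so a vertical domino adds an odd amount, while a horizontal domino or a zero adds an even amount.
\end{proof}

We now obtain the main theorem of \cite{TV}.

\begin{theorem}[Thiem-Vinroot]\label{Decomposition}
For every $n\geq1$, every prime power $q$, and every $(k,\nu)$ with $k+2|\nu|=n$,
$$\Gamma_{(k,\nu)}=\sum_{\blam\in\cP_n^\Theta}|\cB^{\blam}_{(k,\nu)}|\,\chi^{\blam}.$$
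\end{theorem}

\begin{proof}
Expand each factor in Theorem \ref{Product} by Lemma \ref{Tableaux}. By (\ref{Weight}), this gives $\langle\Gamma_{(k,\nu)},\chi^{\blam}\rangle=\pm|\cB^{\blam}_{(k,\nu)}|$, and a multiplicity is nonnegative.
\end{proof}

\noindent\textbf{Example.} Let $n=6$, and let $\blam$ have the partitions $(1,1)$ and $(1)$ on two orbits of size $2$. If $M_\nu$ is the monomial symmetric polynomial in $t_1^2,t_2^2,t_3^2$, then
\begin{align*}
s_{(1,1)}(X^2)\,s_{(1)}(X^2)&=(2t_0^2M_1+M_2+4M_{11})(t_0^2+2M_1)\\
&=2t_0^4M_1+t_0^2(5M_2+12M_{11})+2M_3+10M_{21}+24M_{111}.
\end{align*}
These six coefficients are the tableau counts in the last remark of \cite{TV}.

\section{Some multiplicity consequences}

Take $\ell=n$, and let $\lambda$ be a partition of size at most $n$. In this section only, we use a factorization due to Littlewood \cite[Chapter VII]{Li}, in the form given in \cite[Theorem 2.7]{AK}. It states that $s_\lambda(X)=0$ unless the $2$-core of $\lambda$ is $(e)$ with $e\in\{0,1\}$, and that in this case
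\begin{equation}\label{Littlewood}
s_\lambda(X)=\pm\,t_0^e\,s_\alpha(t_0^2,t_1^2,\ldots,t_n^2)\,s_\beta(t_1^2,\ldots,t_n^2),
\end{equation}
where $(\alpha,\beta)$ is the $2$-quotient of $\lambda$ in a suitable order. Theorem \ref{Product} then gives \cite[Corollary 5.1]{TV}: the character $\chi^{\blam}$ occurs in some $\Gamma_{(k,\nu)}$ if and only if
\begin{equation}\label{Cores}
\text{$\blam^{(\vphi)}$ has $2$-core $(0)$ or $(1)$ whenever $|\vphi|$ is odd.}
\end{equation}

\begin{theorem}\label{Leading}
Suppose $\blam\in\cP_n^\Theta$ satisfies (\ref{Cores}). Fix an odd integer $r$ with $1\leq r\leq2n+1$, and let $\bmu^{(\vphi)}$ be $\blam^{(\vphi)}$ with its $r$th part, which may be zero, deleted. Then there is a pair $(k,\nu)$, with $\nu$ a partition, such that
$$\langle\Gamma_{(k,\nu)},\chi^{\blam}\rangle=\prod_{|\vphi|\text{ even}}\ \prod_{i\text{ odd}}\bigl(\bmu^{(\vphi)}_i-\bmu^{(\vphi)}_{i+1}+1\bigr).$$
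\end{theorem}

\begin{proof}
Write $r=2j+1$, and order monomials lexicographically with
$$t_1>\cdots>t_j>t_0>t_{j+1}>\cdots>t_n.$$
The product in Theorem \ref{Product} is homogeneous of degree $n$, and it is even and symmetric in $t_1,\ldots,t_n$. Its leading monomial is therefore some $t^{(k,\nu)}$ with $\nu$ a partition. Leading coefficients multiply, so we may treat one factor at a time.

If $|\vphi|$ is odd, the leading coefficient is $\pm1$ by (\ref{Littlewood}), since a nonzero Schur polynomial in distinct variables has leading coefficient $1$.

If $d=|\vphi|$ is even, arrange $X^d$ in decreasing order. Then $t_0^d$ is in position $r$, and the other entries form equal adjacent pairs. In a column strict filling, the smallest $a$ letters lie in the first $a$ rows. So the leading monomial of (\ref{Fillings}) comes from exactly those fillings in which the letter $r$ fills row $r$, and each pair of letters fills the corresponding pair of rows. Two rows of lengths $b\geq b'$ can be filled with two letters in $b-b'+1$ ways.
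\end{proof}

\begin{corollary}\label{One}
Suppose $\blam$ satisfies (\ref{Cores}), and that $r$ can be chosen so that every nonzero part of $\bmu^{(\vphi)}$ has even multiplicity whenever $|\vphi|$ is even. Then $\langle\Gamma_{(k,\nu)},\chi^{\blam}\rangle=1$ for some $(k,\nu)$.
\end{corollary}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The case $r=2n+1$ of Theorem \ref{Leading} is \cite[Theorem 5.1]{TV}. The idea of using a lexicographically maximal weight comes from there.
\item Corollary \ref{One} contains \cite[Theorem 5.2]{TV}. That theorem assumes (\ref{Cores}), and asks for an $r$ such that each $\blam^{(\vphi)}$ with $|\vphi|$ even is of one of two kinds. Either it has exactly one part size of odd multiplicity, first appearing in row $r$, or it has none and has fewer than $r$ rows. If the first kind occurs, then $r$ is odd and the corollary applies with this $r$. Otherwise it applies with $r=2n+1$.
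\item The corollary also covers cases outside these hypotheses, such as the partitions $(1,1,1)$ and $(2,2,1)$ on two orbits of even size, with $r=3$.
\end{enumerate}

\end{document}
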